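\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}

\begin{document}

\title{Rational curves on blowing-ups via polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{rational curves, spaces of morphisms, blowing-ups,
rational connectedness, Hermite interpolation}


\maketitle

\section{Introduction}

For a smooth complex projective variety $Y$ and a class $\beta\in
H_2(Y,\ZZ)$, write $\Mor_\beta(\PP^1,Y)$ for the scheme of
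morphisms $\PP^1\to Y$ of class $\beta$. When $Y$ is obtained from
a product of projective spaces by repeated blowing-up, Kim, Lee and
Oh \cite{KLO} gave conditions under which the morphisms not
contained in the exceptional locus form an irreducible, rationally
connected family. We give a short and elementary proof of their
theorem, by writing down a parametrization of this family.

The notation is as follows. Put $X=X_0=\prod_{k=1}^m\PP^{n_k}$ and
$n=\dim X$, and let $H_k$ be the hyperplane class of the $k$-th
factor. For $i=1,\dots,r$, let $\pi_i:X_i\to X_{i-1}$ be the
blowing-up with a smooth irreducible center $Z_i$, and put
$\pi=\pi_1\circ\dots\circ\pi_r$. The total transform $E_i$ is the
pull-back to $X_r$ of the Cartier divisor $\pi_i^{-1}(Z_i)$. Given
$\beta\in H_2(X_r,\ZZ)$, set
\[
E=E_1+\dots+E_r,\qquad e=\beta\cdot E,\qquad d_k=\beta\cdot\pi^*H_k .
\]
Let $M=\Mor_\beta(\PP^1,X_r)^\sharp$ be the open subscheme of those
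$f$ with $f(\PP^1)\nsubseteq E$.

\bigskip

\noindent{\bf Main Theorem.} {\it Suppose that $\beta\cdot E_i\ge0$
for all $i$ and that $d_k\ge e$ for all $k$.
\begin{enumerate}
\item Every $f\in M$ is free, and $M$ is smooth, irreducible and of
the expected dimension $n-\beta\cdot K_{X_r}$.

\item If every $Z_i$ is rationally connected, then so is every
projective birational model of $M$.

\item The whole scheme $\Mor_\beta(\PP^1,X_r)$ is smooth, and $M$
is dense in it, in each of the following cases:
\begin{enumerate}
\item every $\pi(E_i)$ is a point;
\item the sets $\pi(E_i)$ are pairwise disjoint and every $Z_i$ is
convex, meaning that $H^1(\PP^1,g^*T_{Z_i})=0$ for all
$g:\PP^1\to Z_i$.
\end{enumerate}
\end{enumerate}}

\bigskip

The Main Theorem of \cite{KLO} has the same conclusions. It assumes
$\beta\cdot E_i\ge0$ and the stronger inequality
$d_k\ge\sum_i(m_i+1)\,\beta\cdot E_i$, where $m_i$ counts the $j<i$
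with $E_j\supset E_i$. It is therefore contained in the statement
above. Under either hypothesis $M$ can be empty (Example~\ref{ex}),
so in both versions (1) and (2) are statements about nonempty $M$.
As a complement, Proposition~\ref{nonempty} decides when $M$ is
nonempty.

\medskip

Irreducibility theorems of this kind are known for homogeneous
spaces, by Thomsen \cite{Th} and Kim and Pandharipande \cite{KP},
and for general hypersurfaces of low degree, by Harris, Roth and
Starr \cite{HRS}. Among blowing-ups, Testa \cite{Te} treated del
Pezzo surfaces, and das Dores \cite{dD} studied the morphism spaces
of projective spaces blown up at points. For arbitrary successive
centers, the only earlier proof that we know is the one in
\cite{KLO}. It maps an open part of $M$ to a product of Hilbert
schemes of points and shows that this map is smooth. The fibers are
then studied through a second smooth map, to jet spaces, and a
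tower of maps between jet spaces. The theorem of Graber, Harris and
Starr \cite{GHS} is applied twice to put the pieces together.

\medskip

We construct instead a dominant rational map \emph{to} $M$, whose
source is a product of exceptional divisors and an affine space.
Irreducibility and rational connectedness follow at once, and we
need no Hilbert schemes of points, no analysis of fibers, and no
appeal to \cite{GHS}. The map is this: choose arcs through the
exceptional divisors, push them down to $X$, interpolate them by
polynomials, and lift the resulting curve back to $X_r$. The one
thing to check is that the lifting can be done in families. This
comes from a one-line identity for a single blowing-up, given in
section 2. Section 3 contains the construction and the proof of the
Main Theorem.

Several ingredients come from \cite{KLO} and are reproved here: the
proof of freeness, the passage to transversal curves, and the
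observation that jet conditions on maps to $X$ are linear. Our
proof of (3b) is a condensed form of theirs. Lemma~\ref{germs} is a
variant, with parameters, of the known behavior of jets under
birational morphisms; see Denef and Loeser \cite[Lemma 3.4]{DL},
and Ein, Lazarsfeld and Musta\c{t}\u{a} \cite[\S1]{ELM}, who point
out that for smooth centers this is a computation in coordinates.
L\'arusson and Truong \cite[\S2]{LT} lift sprays to a blowing-up by
a similar division by the equation of the exceptional divisor.

\medskip

We work over $\CC$. A morphism $f:\PP^1\to Y$ is called free if
$f^*T_Y$ is globally generated.

\section{A single blowing-up}

\subsection{Set-up and an identity}
Let $b:\tilde V\to V$ be the blowing-up of a smooth variety along a
smooth center $Z$, and let $D=b^{-1}(Z)$. Around any point of $D$
and its image there are holomorphic coordinates in which
\[
b(z,\bx,\by)=(z,z\bx,\by).
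\]
Here bold letters are vectors, $D=\{z=0\}$, and $\by$ restricts to
coordinates on $Z$. For small $\lambda,\bmu,\bnu$ we have
\begin{equation}\tag{$*$}\label{id}
b(z,\bx,\by)+z\,(\lambda,\bmu,\bnu)
= b\Bigl(z(1+\lambda),\ \frac{\bx+\bmu}{1+\lambda},\ \by+z\bnu\Bigr).
\end{equation}
In words, a perturbation downstairs which is divisible by the
equation of $D$ comes from a perturbation upstairs.

\subsection{Two consequences}

\begin{Lemma}\label{fields}
The inverse of $db$, defined outside $D$, extends to a map of
sheaves $b^*T_V(-D)\to T_{\tilde V}$. On $D$ this map gives an
exact sequence
\[
b^*T_V(-D)|_D\to T_D\to (b|_D)^*T_Z\to0 .
\]
\end{Lemma}

\begin{proof}
The part of \eqref{id} which is linear in $(\lambda,\bmu,\bnu)$
reads
\[
z\,(\lambda,\bmu,\bnu)=db\,(z\lambda,\ \bmu-\lambda\bx,\ z\bnu).
\]
So $z\,(db)^{-1}$ has no pole along $D$. For $z=0$ its image
consists of all vectors $(0,*,0)$, and these form the kernel of the
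surjection $T_D\to(b|_D)^*T_Z$.
\end{proof}

Let $(S,s)$ be a germ of a complex manifold, and let $\mm$ be the
maximal ideal of its ring of holomorphic germs. For an ideal
$I\subset\mm$, two holomorphic germs from $(S,s)$ to a manifold are
\emph{congruent modulo $I$} if they take the same value at $s$ and
their components in one chart, hence in every chart, differ by
elements of $I$.

\begin{Lemma}\label{germs}
Let $\gamma:(S,s)\to\tilde V$ and $g:(S,s)\to V$ be holomorphic
germs, let $\epsilon$ be the pull-back by $\gamma$ of a local
equation of $D$, and let $I\subset\mm$ be an ideal. If
$g\equiv b\gamma\bmod\epsilon I$, then $g=b\tilde g$ for a
holomorphic germ $\tilde g$ with $\tilde g\equiv\gamma\bmod I$ and
$\tilde g^*D=\gamma^*D$.
\end{Lemma}

\begin{proof}
If $\gamma(s)\notin D$, then $b$ is a local isomorphism there and
the claim is clear. Otherwise write $\gamma=(z,\bx,\by)$. By
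assumption $g=b\gamma+z\,(\lambda,\bmu,\bnu)$, where $\lambda$ and
the entries of $\bmu,\bnu$ lie in $I$. Since $1+\lambda$ is a unit,
the right side of \eqref{id} displays the required $\tilde g$.
\end{proof}

\subsection{Some standard facts}\label{facts}
Besides generic smoothness, we use the following.

\begin{enumerate}
\item[(A)] For $Y$ smooth and projective, the tangent space of
$\Mor(\PP^1,Y)$ at $f$ is $H^0(f^*T_Y)$. If $H^1(f^*T_Y)=0$, then
$\Mor(\PP^1,Y)$ is smooth at $f$, of the expected dimension
$\chi(f^*T_Y)$ \cite[II.1]{Ko}.

\item[(B)] Rational connectedness of projective varieties passes to
products and to images under dominant rational maps
\cite[IV.3]{Ko}.

\item[(C)] A rational map between smooth varieties which extends
holomorphically to a neighborhood of a point is regular at that
point. Indeed, the analytic local ring is faithfully flat over the
algebraic one, so a divisibility in the former holds in the latter.
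\end{enumerate}

\section{Successive blowing-ups}

\subsection{Set-up}
We return to the notation and the hypotheses of the Main Theorem.
The map $\pi$ restricts to an isomorphism $X_r\setminus E\to
X\setminus\pi(E)$. Each irreducible component $F$ of $E$ is the
strict transform of some $\pi_i^{-1}(Z_i)$, so it is birational to
the product of $Z_i$ and a projective space. By the formula for the
homology of a blowing-up, a class in $H_2(X_r,\ZZ)$ is determined
by its degrees on the $\pi^*H_k$ and the $E_i$.

\begin{Corollary}\label{tower}
\begin{enumerate}
\item There is a map $\pi^*T_X(-E)\to T_{X_r}$ which is an
isomorphism outside $E$.
\item Let $\gamma:(S,s)\to X_r$ and $g:(S,s)\to X$ be holomorphic
germs, and let $\epsilon$ be the pull-back by $\gamma$ of a local
equation of $E$. If $g\equiv\pi\gamma\bmod\epsilon\mm$, then
$g=\pi\tilde g$ for a holomorphic germ $\tilde g$ with
$\tilde g^*E_i=\gamma^*E_i$ for all $i$.
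\end{enumerate}
\end{Corollary}

\begin{proof}
For (1), pull back to $X_r$ the map of Lemma~\ref{fields} for each
$\pi_i$, twist it by $-E_{i+1}-\dots-E_r$, and compose. For (2),
write $\epsilon=\epsilon_1\cdots\epsilon_r$, where $\epsilon_i$
comes from an equation of $E_i$. Apply Lemma~\ref{germs} to
$\pi_1,\dots,\pi_r$ in turn, using at the $i$-th step the image of
$\gamma$ in $X_i$ and the ideal
$I=\epsilon_{i+1}\cdots\epsilon_r\mm$.
\end{proof}

We fix some coordinates. Let $t$ be the coordinate on
$\CC=\PP^1\setminus\{\infty\}$. Choose homogeneous coordinates
$x_{kj}$ on $\PP^{n_k}$ such that the chart
$A=\prod_k\{x_{k0}\ne0\}\subset X$ meets $\pi(F)$ for every
component $F$ of $E$. The functions $\xi_{kj}=x_{kj}/x_{k0}$,
$j\ge1$, are coordinates on $A$. For each $F$, choose a Zariski
open set $U_F\subset\pi^{-1}(A)$ which meets $F$ and no other
component of $E$, and an \'etale map $\theta_F:U_F\to\CC^n$ whose
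first entry is an equation of $F^\circ=F\cap U_F$.

If $M\ne\emptyset$, then $\beta\cdot F\ge0$ for every $F$. We
assume these inequalities in subsections \ref{general} and
\ref{family}. Let $F_1,\dots,F_l$ be a list of components of $E$ in
which each $F$ occurs $\beta\cdot F$ times, and let $c_a$ be the
multiplicity of $F_a$ in $E$. Then
\[
c_1+\dots+c_l=e .
\]

\subsection{The general member of $M$}\label{general}
Call $f\in M$ \emph{good} if $f^{-1}(E)$ consists of $l$ distinct
points $p_1,\dots,p_l\in\CC$, and $f$ meets $F_a^\circ$
transversally at $p_a$ for each $a$.

\begin{Lemma}\label{good}
Every $f\in M$ is free, $M$ is smooth of the expected dimension,
and the good morphisms are dense in $M$.
\end{Lemma}

\begin{proof}
For any $f$ of class $\beta$, the Euler sequence gives a surjection
\begin{equation}\label{euler}
\bigoplus_k\OO_{\PP^1}(d_k-e)^{n_k+1}\to f^*\bigl(\pi^*T_X(-E)\bigr),
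\end{equation}
so the target is globally generated. If $f\in M$, then by
Corollary~\ref{tower}(1) global sections generate $f^*T_{X_r}$ at a
general point. Hence $f^*T_{X_r}$ has no summand of negative
degree. So $f$ is free, and (A) applies.

By freeness, evaluation at any fixed point of $\PP^1$ is a
submersion $M\to X_r$. Hence so is $\mathrm{ev}:\PP^1\times M\to
X_r$. The set $B=E\setminus\bigcup_FF^\circ$ has codimension at
least $2$ in $X_r$, so $\dim\mathrm{ev}^{-1}(B)<\dim M$. Therefore
a general $f$ in any component of $M$ misses $B$ and has
$f(\infty)\notin E$. Finally $\mathrm{ev}^{-1}(F^\circ)$ is smooth,
so by generic smoothness its fiber $f^{-1}(F^\circ)$ over a general
$f$ is reduced. Such an $f$ is good.
\end{proof}

\subsection{A parametrization}\label{family}
Let $W$ be the space of the following data $w$:
\begin{enumerate}
\item[(i)] distinct points $p_1,\dots,p_l\in\CC$ and, for each $a$,
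a point $q_a\in F_a^\circ$ and vectors
$v_{a,1},\dots,v_{a,c_a}\in\CC^n$;
\item[(ii)] for each $k$, a polynomial $u_{k0}(t)$ of degree at
most $d_k$, and polynomials $h_{k1}(t),\dots,h_{kn_k}(t)$ of degree
at most $d_k-e$.
\end{enumerate}
Thus $W$ is a smooth dense open subset of
$F_1\times\dots\times F_l\times\CC^N$ for some $N$.

The data (i) define arcs $\gamma_a:(\CC,p_a)\to(X_r,q_a)$ by
\[
\theta_{F_a}(\gamma_a(t))=\theta_{F_a}(q_a)+v_{a,1}(t-p_a)+\dots
+v_{a,c_a}(t-p_a)^{c_a}.
\]
Since $\theta_{F_a}$ is \'etale, $\gamma_a$ is holomorphic in
$(t,w)$ jointly, and by the chain rule the Taylor coefficients of
$\xi_{kj}(\pi\gamma_a(t))$ at $t=p_a$ are regular functions on $W$.

For $j\ge1$ we look for polynomials $u_{kj}$ of degree at most
$d_k$ such that
\begin{equation}\label{cong}
u_{kj}\equiv u_{k0}\cdot\xi_{kj}(\pi\gamma_a)\mod (t-p_a)^{c_a},
\qquad a=1,\dots,l.
\end{equation}
By the Chinese remainder theorem there is exactly one solution
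$\rho_{kj}$ of degree less than $e$. Its coefficients are regular
on $W$, by Cramer's rule. We put
\[
u_{kj}=\rho_{kj}+h_{kj}\prod_a(t-p_a)^{c_a}.
\]
As $h_{kj}$ varies, this runs through all solutions of degree at
most $d_k$. Regard the $u_{kj}$ as sections of $\OO_{\PP^1}(d_k)$.
They define a rational map
\[
G:\PP^1\times W\dashrightarrow X,\qquad
G(t,w)=\bigl([u_{k0}(t):\dots:u_{kn_k}(t)]\bigr)_{k}.
\]
If the data (i) and a point $t\in\PP^1\setminus\{p_1,\dots,p_l\}$
are fixed, then $(u_{kj}(t))\in\prod_k\CC^{n_k+1}$ is a surjective
linear function of the data (ii). In particular $G$ is dominant,
and we obtain a rational map
\[
\tilde G=\pi^{-1}\circ G:\PP^1\times W\dashrightarrow X_r .
\]

\begin{Lemma}\label{regular}
Fix an index $a$ and a point $w_0\in W$. Suppose that, at $w_0$,
the arc $\gamma_a$ is transversal to $F_a$, all $u_{k0}(p_a)$ are
nonzero, and the congruences \eqref{cong} for this $a$ hold modulo
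$(t-p_a)^{c_a+1}$. Then $\tilde G$ is regular at $s=(p_a,w_0)$, and
$\tilde G^*E_i=\gamma_a^*E_i$ near $s$ for all $i$.
\end{Lemma}

\begin{proof}
View $G$ and $\gamma_a$ as germs on $(\PP^1\times W,s)$. By
transversality, a local equation of $E$ pulls back under $\gamma_a$
to a unit times $(t-p_a)^{c_a}$. Since \eqref{cong} holds for every
$w$, in the coordinates $\xi_{kj}$ we have
\[
G-\pi\gamma_a=(t-p_a)^{c_a}\,\eta(t,w)
\]
with $\eta$ holomorphic. The extra order of agreement at $w_0$ says
that $\eta(s)=0$. So $G$ lifts holomorphically near $s$, with the
stated pull-backs of the $E_i$, by Corollary~\ref{tower}(2). The
lift is regular by (C).
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of {\rm (1)} and {\rm (2)}]
Assume $M\ne\emptyset$. Let $W'$ be the set of $w\in W$ such that
$\tilde G$ is regular along $\PP^1\times\{w\}$ and does not map
this curve into $E$. It is Zariski open, because $\PP^1$ is
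complete, and $\tilde G$ defines a morphism
$\Phi:W'\to\Mor(\PP^1,X_r)$. We claim that every good $f\in M$ is
in the image of $\Phi$.

Let $p_1,\dots,p_l$ be the points where $f$ meets $E$, and put
$q_a=f(p_a)$. Take for $v_{a,1},\dots,v_{a,c_a}$ the Taylor
coefficients of $\theta_{F_a}\circ f$ at $p_a$, so that
\[
\gamma_a\equiv f\mod(t-p_a)^{c_a+1}.
\]
Write $\pi f=([u_{k0}:\dots:u_{kn_k}])_k$, where for each $k$ the
$u_{kj}$ are sections of $\OO_{\PP^1}(d_k)$ without common zero.
Then $u_{k0}(p_a)\ne0$, since $\pi f(p_a)\in A$, and the
polynomials $u_{kj}=u_{k0}\cdot\xi_{kj}(\pi f)$ satisfy
\eqref{cong}, even modulo $(t-p_a)^{c_a+1}$. So these data come
from a point $w_0\in W$. The map $G$ is regular along
$\PP^1\times\{w_0\}$ and restricts to $\pi f$ there. Now $\tilde G$
is regular at each $(p_a,w_0)$ by Lemma~\ref{regular}. It is
regular at every other point $(t,w_0)$ because
$\pi f(t)\notin\pi(E)$, and it takes the value $f(t)$ there. Hence
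$w_0\in W'$ and $\Phi(w_0)=f$, as claimed.

Since $W'$ is irreducible, all the morphisms $\Phi(w)$ have the
same class, which must be $\beta$. Thus $\Phi$ maps $W'$ to $M$,
with dense image by Lemma~\ref{good}. We have constructed a
dominant rational map
\[
F_1\times\dots\times F_l\times\PP^N\dashrightarrow M .
\]
So $M$ is irreducible, and Lemma~\ref{good} gives the rest of (1).
The source is birational to a product of centers $Z_i$ and
projective spaces, so (2) follows from (B).
\end{proof}

\begin{proof}[Proof of {\rm (3)}]
As $M$ is smooth, it suffices to take $f$ of class $\beta$ with
image in some $E_i$, and to show that $f$ is a smooth point of
$\Mor_\beta(\PP^1,X_r)$ in the closure of $M$.

In case (a), $\pi f$ is constant, so all $d_k$ vanish. The
hypotheses then force $\beta\cdot E_j=0$ for all $j$. Hence
$\beta=0$, and $\Mor_\beta(\PP^1,X_r)=X_r$ contains
$M=X_r\setminus E$ as a dense subset.

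In case (b), near $E_i$ we have $E=E_i$, and $\pi$ is the
blowing-up of $X$ along $\pi(E_i)\cong Z_i$. Lemma~\ref{fields} and
the normal bundle sequence of $E_i$ give exact sequences
\begin{gather*}
f^*\bigl(\pi^*T_X(-E)\bigr)\to f^*T_{E_i}\to(\pi f)^*T_{Z_i}\to0,\\
0\to f^*T_{E_i}\to f^*T_{X_r}\to\OO_{\PP^1}(\beta\cdot E_i)\to0 .
\end{gather*}
The outer terms of the first have no $H^1$, by \eqref{euler} and
convexity. Since $H^1$ is right exact on a curve,
$H^1(f^*T_{E_i})=0$. As $\beta\cdot E_i\ge0$, the second sequence
gives $H^1(f^*T_{X_r})=0$ and $h^0(f^*T_{X_r})>h^0(f^*T_{E_i})$. By
(A), $\Mor_\beta(\PP^1,X_r)$ is smooth at $f$ and has larger
dimension there than $\Mor(\PP^1,E_i)$. Near $f$ the latter is the
complement of $M$, so $f$ lies in the closure of $M$.
\end{proof}

The same parametrization shows that $M$ is unirational when it is
nonempty and all the $Z_i$ are unirational.

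\subsection{A complement and an example}
The following criterion is not part of the Main Theorem and was not
used above.

\begin{Proposition}\label{nonempty}
Under the hypotheses of the Main Theorem, suppose that every center
has codimension at least $2$. Then $M\ne\emptyset$ if and only if
$\beta\cdot F\ge0$ for every irreducible component $F$ of $E$.
\end{Proposition}

\begin{proof}
Necessity is clear. If the inequalities hold, then $W$ and
$\tilde G$ are defined. In $\prod_k\CC^{n_k+1}$, the tuples which
have a zero factor or represent a point of $\pi(E)$ form a set of
codimension at least $2$. By the surjectivity noted before
Lemma~\ref{regular}, for general $w$ the tuple $(u_{kj}(t))$ avoids
this set for all $t\in\PP^1\setminus\{p_1,\dots,p_l\}$. At these
points $(t,w)$ the map $\tilde G$ is regular, with values outside
$E$.

For each single $a$, the hypotheses of Lemma~\ref{regular} hold at
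some $w_0$: take $\gamma_a$ transversal, $u_{k0}=1$, and suitable
constants $h_{kj}$. So $\tilde G$ is regular, and $\tilde G^*E_i$
equals $\mathrm{mult}_{F_a}(E_i)$ times the divisor $\{t=p_a\}$, on
a Zariski neighborhood of $(p_a,w_0)$. This neighborhood contains
$(p_a,w)$ for general $w$. Hence for general $w$ the morphism
$f=\tilde G(\cdot,w)$ has $\deg f^*\pi^*H_k=d_k$ and
\[
\deg f^*E_i=\sum_a\mathrm{mult}_{F_a}(E_i)=\beta\cdot E_i .
\]
Therefore $f\in M$.
\end{proof}

\begin{Example}\label{ex}
Blow up a point of $\PP^2$, and then a point of the exceptional
curve. Record a class by the triple
$(d_1,\beta\cdot E_1,\beta\cdot E_2)$. Here $m_1=0$ and $m_2=1$.
The class $(2,1,1)$ of conics with a given tangent at a given point
satisfies our hypotheses, but not those of \cite{KLO}. The class
$(2,0,1)$ satisfies both, yet it has degree $-1$ on the prime
divisor $E_1-E_2$, so $M$ is empty. The class $(1,1,1)$ is that of
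the strict transform of the given tangent line. This is a
$(-1)$-curve and is not free, so the bound $d_k\ge e$ in the Main
Theorem cannot be lowered to $d_k\ge e-1$.
\end{Example}

\end{document}
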